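\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\title[An elementary approach to linear response]{An elementary approach to time-dependent and time-periodic linear response in Markov jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a non-explosive Markov jump process on a general state space whose rates are weakly tilted by a bounded time-dependent function. Using stochastic calculus, Faggionato and Silvestri proved that an exponential moment condition rules out explosion of the tilted process and yields linear response formulas for observables and additive functionals. We give a short proof of their theorem which uses no martingale theory. All the estimates come from one pathwise inequality, comparing the perturbation of strength $\la$ with that of strength $2\la$. The proof works under a weaker moment condition, quadratic instead of linear in the perturbation, and asks less of the additive functionals. We then give direct derivations of their formulas at stationarity and, for finite state spaces, in the oscillatory steady state.
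\end{abstract}

\maketitle

\section{Introduction}

Linear response theory describes the first order effect of a weak perturbation in terms of the unperturbed dynamics. For a Markov jump process with transition kernel $r(x,dy)$, a natural perturbation is $e^{\la g(s,x,y)}r(x,dy)$, with $g$ bounded and $\la$ small. The response formulas are easy to guess by differentiating the weight of a path in $\la$ (cf.~\cite{BMW}). When the rates are unbounded this needs justification, and the perturbed process may even explode for every $\la>0$ while the unperturbed one does not \cite[Section~6.3]{FS}.

Faggionato and Silvestri \cite{FS} gave such a justification on general state spaces. Under an exponential moment condition on $g$, they showed that the perturbed process does not explode and computed the response of observables, of time integrals and of sums over jumps. This is their main result, \cite[Theorem~3.5]{FS}, which relies on Theorem~2.5 and Proposition~3.1 there. They first prove an exponential moment bound for the sum of $|g|$ over the jumps. They then identify the likelihood ratio as the stochastic exponential of a purely discontinuous local martingale, show that it is a true martingale, and estimate its second order remainder. Sums over jumps are treated through the covariation of two martingales.

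Our aim is to prove the same result without these tools. We start from the joint law of the first $n$ jumps, which is explicit by construction. Let $Z^\la$ be the likelihood ratio, $G$ its pathwise derivative at $\la=0$, and $H=\int_0^tds\int g(s,X_s,y)^2\,r(X_s,dy)$. The bounds $0\le e^x-1-x\le x^2$ for $|x|\le1$ give, for small $\la$,
\begin{equation}\label{eq:idea}
Z^\la\;\le\; e^{\la G}\;\le\;\bigl(Z^{2\la}\,e^{4\la^2H}\bigr)^{1/2}.
\end{equation}
The mean of $Z^{2\la}$ is a probability, so it is at most one whether or not there is explosion. If $H$ has an exponential moment, the Cauchy--Schwarz inequality applied to \eqref{eq:idea} at the $n$-th jump time proves non-explosion (Theorem~\ref{th:expl}). Applied at time $t$, it allows us to differentiate by dominated convergence (Proposition~\ref{prop:F}). Two observations then give the response formulas (Theorem~\ref{th:main}). A sum over jumps can be turned into a time integral \emph{before} differentiating, so that the product rule replaces the covariation. Moreover, the only property of $G$ which we need follows by computing one derivative with two different time horizons.

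The resulting statements are somewhat stronger than those of \cite{FS}: the moment condition involves $g^2$ instead of $|g|$, and the assumptions on additive functionals are weaker (Remarks~\ref{rem:CQ} and~\ref{rem:compare}). We also recover the stationary formulas of \cite[Theorem~3.6]{FS} without reversing paths (Theorem~\ref{th:stat}), and the time-periodic formulas of \cite[Theorem~4.5]{FS} without spectral perturbation theory (Theorem~\ref{th:oss}).

The individual ingredients have precedents. Differentiating the likelihood ratio is the starting point of \cite{FS}, and is classical in sensitivity analysis \cite{GL} and in statistical physics \cite{BMW}. Apart from \cite{FS}, the closest work we know is that of Wang and Rathinam \cite{WR}. They treat fixed-time observables of reaction networks under a change of one rate constant, by local martingales, the Burkholder--Davis--Gundy inequality and dominated convergence. The comparison of $\la$ with $2\la$ is borrowed from the proofs of the criteria of Novikov and Kazamaki (see Krylov \cite[n.~5]{K}), and a related Cauchy--Schwarz step occurs in \cite[Section~8]{FS}. Novikov-type criteria for processes with jumps are well known \cite{LM,SH}, so the interest of Theorem~\ref{th:expl} lies in its proof. Compensation under the perturbed law is used in \cite[Section~14]{FS} for finite state spaces. Finally, our treatment of the periodic case is the usual Duhamel expansion.

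\medskip

\noindent
{\bf Outline of the paper}: Sections~\ref{sec:setting}, \ref{sec:LR} and~\ref{sec:OSS} contain the setting and the statements. In Section~\ref{sec:law} we read off three identities from the construction of the process. The main theorem, including non-explosion, is proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Sections~\ref{sec:proof3} and~\ref{sec:proof4} deal with the stationary and the periodic case.

\section{Markov jump processes and their perturbations}\label{sec:setting}

\subsection{The processes}
Let $\cX$ be a measurable space with measurable singletons, and let $r(x,dy)$ be a kernel on $\cX$ with $0<r(x,\cX)<\infty$ and $r(x,\{x\})=0$ for all $x$. We fix a probability measure $\nu$ on $\cX$, a time $t>0$ and a bounded measurable function $g:[0,t]\times\cX\times\cX\to\bbR$, not identically zero, which we extend by zero after time $t$. As in \cite{FS}, we write
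\[
\al_r(s,x):=\int_\cX \al(s,x,y)\,r(x,dy)
\]
whenever the integral makes sense.

For $\la\in\bbR$, let $X^\la$ be the jump process with initial law $\nu$ and kernel $e^{\la g(s,x,y)}r(x,dy)$ at time $s$. It is constructed as follows. If it arrives at $x$ at time $a$ then, whatever its past, it makes no jump in $(a,b]$ with probability
\[
w^\la(x;a,b):=\exp\Bigl\{-\int_a^b (e^{\la g})_r(u,x)\,du\Bigr\}.
\]
If it leaves $x$ at time $s$, the new state has law proportional to $e^{\la g(s,x,y)}r(x,dy)$. We call $\tau_1^\la<\tau^\la_2<\cdots$ the jump times, and set $\tau^\la_0:=0$ and $\tau^\la_\infty:=\sup_n\tau^\la_n$. From time $\tau^\la_\infty$ on, the process sits in a cemetery state, where all functions are taken to vanish. Probabilities and expectations are denoted by $\bbP_\nu$ and $\bbE_\nu$, and the superscript is dropped for the unperturbed process $\la=0$.

\subsection*{Assumption}
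\emph{The unperturbed process does not explode: $\bbP_\nu(\tau_\infty=\infty)=1$.}

\subsection{Exponential moment conditions}
We set
\[
H:=\int_0^t (g^2)_r(s,X_s)\,ds .
\]

\begin{Definition}
Condition $Q[\nu,t]$ holds with parameter $\kappa>0$ if $\bbE_\nu[e^{\kappa H}]<\infty$. Condition $C[\nu,t]$ holds with parameter $\theta>0$ if
\[
\bbE_\nu\Bigl[\exp\Bigl\{\theta\int_0^t|g|_r(s,X_s)\,ds\Bigr\}\Bigr]<\infty .
\]
\end{Definition}

\begin{Remark}\label{rem:CQ}
The hypothesis of \cite{FS} is $C[\nu,t]$. Since $g^2\le\|g\|_\infty|g|$, it implies $Q[\nu,t]$ with $\kappa=\theta/\|g\|_\infty$. The converse is false. On $\{1,2,\dots\}\times\{-1,1\}$, let the only jump from $(n,\sigma)$ be to $(n,-\sigma)$, with rate $n^2$ and with $g=\sigma/n$. Then $H=t$, whereas $C[\nu,t]$ requires $n$ to have an exponential moment under $\nu$.
\end{Remark}

\subsection{Non-explosion}

\begin{Theorem}\label{th:expl}
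Assume Condition $Q[\nu,t]$ with parameter $\kappa$, and set
\[
\la_0:=\tfrac12\min\bigl\{\sqrt\kappa,\ \|g\|_\infty^{-1}\bigr\}.
\]
Then $\bbP_\nu(\tau^\la_\infty>t)=1$ whenever $|\la|\le\la_0$.
\end{Theorem}

The proof is in Section~\ref{sec:proof1}. For $\kappa=\theta/\|g\|_\infty$ we have $\la_0\ge\frac12\min\{\theta,\|g\|_\infty^{-1}\}$. This covers \cite[Theorem~2.5]{FS}, where the constant is $\frac18$.

\section{Linear response over a finite time interval}\label{sec:LR}

Let $D_f([0,t],\cX)$ be the set of right-continuous piecewise constant paths with finitely many jumps. We identify such a path with the list of its jump times and successive states. Sums over a time interval always run over the jump times in that interval. For $s\le t$ we define
\begin{align*}
G_s&:=\sum_{u\in(0,s]}g(u,X_{u-},X_u)-\int_0^s g_r(u,X_u)\,du,\\
Z^\la_s&:=\exp\Bigl\{\la\sum_{u\in(0,s]}g(u,X_{u-},X_u)-\int_0^s(e^{\la g}-1)_r(u,X_u)\,du\Bigr\}.
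\end{align*}
These are functions of the unperturbed path $X_{[0,s]}$, and they are a.s.\ finite since $X$ does not explode.

Below, $\partial_{\la=0}$ is the two-sided derivative at zero. It is part of each statement that the expectation being differentiated is finite for small $|\la|$, and that the right-hand side converges absolutely.

\begin{Proposition}\label{prop:F}
Assume Condition $Q[\nu,t]$. Then, for every $q\in[1,\infty)$, we have $G_t\in L^q(\bbP_\nu)$ and
\begin{equation}\label{eq:Lq}
\frac{Z^\la_t-1}{\la}\longrightarrow G_t\quad\text{in }L^q(\bbP_\nu)\text{ as }\la\to0 .
\end{equation}
If $F:D_f([0,t],\cX)\to\bbR$ is measurable and $F(X_{[0,t]})\in L^p(\bbP_\nu)$ for some $p\in(1,\infty]$, then
\begin{equation}\label{eq:F}
\partial_{\la=0}\bbE_\nu\bigl[F(X^\la_{[0,t]})\bigr]=\bbE_\nu\bigl[F(X_{[0,t]})\,G_t\bigr].
\end{equation}
\end{Proposition}

This is also proved in Section~\ref{sec:proof1}.

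\subsection{Observables and additive functionals}
We can now state the main theorem, which is proved in Section~\ref{sec:proof2}.

\begin{Theorem}\label{th:main}
Assume Condition $Q[\nu,t]$ (in particular, $C[\nu,t]$ suffices), and let $p\in(1,\infty]$.
\begin{itemize}
\item[(1)] If $v:\cX\to\bbR$ is measurable and $v(X_t)\in L^p(\bbP_\nu)$, then
\[
\partial_{\la=0}\bbE_\nu\bigl[v(X^\la_t)\bigr]=\bbE_\nu\bigl[v(X_t)\,G_t\bigr].
\]
\item[(2)] If $v:[0,t]\times\cX\to\bbR$ is measurable and $\int_0^t|v(s,X_s)|\,ds\in L^p(\bbP_\nu)$, then
\[
\partial_{\la=0}\bbE_\nu\Bigl[\int_0^tv(s,X^\la_s)\,ds\Bigr]=\int_0^t\bbE_\nu\bigl[v(s,X_s)\,G_s\bigr]ds .
\]
\item[(3)] If $\al:[0,t]\times\cX\times\cX\to\bbR$ is measurable and $\int_0^t|\al|_r(s,X_s)\,ds\in L^p(\bbP_\nu)$, then
\begin{multline*}
\partial_{\la=0}\bbE_\nu\Bigl[\sum_{s\in(0,t]}\al(s,X^\la_{s-},X^\la_s)\Bigr]\\
=\int_0^t\bbE_\nu\bigl[(\al g)_r(s,X_s)\bigr]ds+\int_0^t\bbE_\nu\bigl[\al_r(s,X_s)\,G_s\bigr]ds .
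\end{multline*}
\end{itemize}
\end{Theorem}

\begin{Remark}\label{rem:compare}
Theorem~\ref{th:main} contains \cite[Theorem~3.5]{FS}. Item (2) is stated there under the assumption $\int_0^t\|v(s,X_s)\|_{L^p(\bbP_\nu)}ds<\infty$, which implies ours by Minkowski's inequality. Item (3) is stated there with the extra assumption that $\sum_{s\in(0,t]}|\al(s,X_{s-},X_s)|\in L^p(\bbP_\nu)$.
\end{Remark}

\subsection{The stationary case}
Let $\nu=\pi$ be invariant for $X$. As in \cite{FS}, we call $r^*$ the kernel of the time-reversed process. We only use its defining relation
\begin{equation}\label{eq:rstar}
\pi(dx)\,r(x,dy)=\pi(dy)\,r^*(y,dx).
\end{equation}
The response can then be written in terms of two-time correlations with the function
\begin{equation}\label{eq:psi}
\psi_s(x):=\int_\cX g(s,y,x)\,r^*(x,dy)-g_r(s,x).
\end{equation}

\begin{Theorem}\label{th:stat}
Assume Condition $C[\pi,t]$, and let $v$ and $\al$ be as in Theorem~\ref{th:main} with $\nu=\pi$. Then the derivatives in Items (1), (2) and (3) equal, respectively,
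\begin{gather*}
\int_0^tdu\;\bbE_\pi\bigl[v(X_u)\psi_{t-u}(X_0)\bigr],\\
\int_0^tds\int_0^sdu\;\bbE_\pi\bigl[v(s,X_u)\psi_{s-u}(X_0)\bigr],\\
\int_0^tds\;\bbE_\pi\bigl[(\al g)_r(s,X_s)\bigr]+\int_0^tds\int_0^sdu\;\bbE_\pi\bigl[\al_r(s,X_u)\psi_{s-u}(X_0)\bigr].
\end{gather*}
\end{Theorem}

This is \cite[Theorem~3.6]{FS}; the other forms given there follow by shifting time and by substituting a product $g(s,x,y)=\tau(s)E(x,y)$. The proof is in Section~\ref{sec:proof3}.

\section{Linear response in the oscillatory steady state}\label{sec:OSS}

Here $\cX$ is finite, $X$ is irreducible with invariant law $\pi$, and $g:\bbR\times\cX\times\cX\to\bbR$ is bounded, measurable and $T$-periodic in time. The rates are bounded, so there is no explosion. The chain $(X^\la_{nT})_{n\ge0}$ is irreducible and has a unique invariant law $\pi_\la$. The oscillatory steady state is the process $X^\la$ started from $\pi_\la$. We define $\psi_s$ by \eqref{eq:psi} for all $s\in\bbR$. The following is \cite[Theorem~4.5]{FS}, and it is proved in Section~\ref{sec:proof4}.

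\begin{Theorem}\label{th:oss}
In the above setting the following holds.
\begin{itemize}
\item[(1)] For every $v:\cX\to\bbR$,
\[
\partial_{\la=0}\bbE_{\pi_\la}\bigl[v(X^\la_t)\bigr]=\int_0^\infty du\;\bbE_\pi\bigl[v(X_u)\psi_{t-u}(X_0)\bigr].
\]
\item[(2)] If $v$ is measurable and $\int_0^t|v(s,x)|\,ds<\infty$ for all $x$, then
\[
\partial_{\la=0}\bbE_{\pi_\la}\Bigl[\int_0^tv(s,X^\la_s)\,ds\Bigr]=\int_0^tds\int_0^\infty du\;\bbE_\pi\bigl[v(s,X_u)\psi_{s-u}(X_0)\bigr].
\]
\item[(3)] If $\al$ is measurable and $\int_0^t|\al|_r(s,x)\,ds<\infty$ for all $x$, then
\begin{multline*}
\partial_{\la=0}\bbE_{\pi_\la}\Bigl[\sum_{s\in(0,t]}\al(s,X^\la_{s-},X^\la_s)\Bigr]
=\int_0^tds\;\bbE_\pi\bigl[(\al g)_r(s,X_s)\bigr]\\
+\int_0^tds\int_0^\infty du\;\bbE_\pi\bigl[\al_r(s,X_u)\psi_{s-u}(X_0)\bigr].
\end{multline*}
\end{itemize}
\end{Theorem}

\section{The law of the first $n$ jumps}\label{sec:law}

The identities below are standard. We include the proof to make clear that they need no moment condition and remain true if $X^\la$ explodes.

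\begin{Lemma}\label{lem:law}
For all $\la\in\bbR$, $n\ge1$ and all measurable $F\ge0$ and $\al\ge0$,
\begin{align}
\bbP_\nu(\tau^\la_n\le t)&=\bbE_\nu\bigl[Z^\la_{\tau_n};\,\tau_n\le t\bigr],\label{eq:a}\\
\bbE_\nu\bigl[F(X^\la_{[0,t]});\,\tau^\la_\infty>t\bigr]&=\bbE_\nu\bigl[F(X_{[0,t]})\,Z^\la_t\bigr],\label{eq:b}\\
\bbE_\nu\Bigl[\sum_{s\in(0,t]}\al(s,X^\la_{s-},X^\la_s)\Bigr]&=\bbE_\nu\Bigl[\int_0^{t}(\al e^{\la g})_r(s,X^\la_s)\,ds\Bigr].\label{eq:c}
\end{align}
\end{Lemma}

\begin{proof}
By construction, on the event $\{\tau^\la_n\le t\}$ the first jump times $t_1<\dots<t_n$ and states $x_0,\dots,x_n$ of $X^\la$ are distributed according to
\[
\mu^\la_n:=\nu(dx_0)\prod_{k=1}^n w^\la(x_{k-1};t_{k-1},t_k)\,e^{\la g(t_k,x_{k-1},x_k)}\,r(x_{k-1},dx_k)\,dt_k ,
\]
where $t_0=0$. For $s\le t$, on the event $\{\tau^\la_n\le s<\tau^\la_{n+1}\}$ they are distributed according to
\[
\mu^\la_{n,s}:=\mathbf 1_{\{t_n\le s\}}\,w^\la(x_n;t_n,s)\,\mu^\la_n .
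\]
Dividing these expressions by their values at $\la=0$, we find $d\mu^\la_n/d\mu^0_n=Z^\la_{t_n}$ and $d\mu^\la_{n,t}/d\mu^0_{n,t}=Z^\la_t$. The first identity gives \eqref{eq:a}. The second gives \eqref{eq:b} after summing over $n\ge0$, since $X$ does not explode.

Finally, writing $(s,y)$ for $(t_{n+1},x_{n+1})$, we have
\[
\mu^\la_{n+1}=\mu^\la_{n,s}\;e^{\la g(s,x_n,y)}\,r(x_n,dy)\,ds .
\]
Hence the jump number $n+1$ contributes
\[
\int_0^t\bbE_\nu\bigl[(\al e^{\la g})_r(s,X^\la_s);\,\tau^\la_n\le s<\tau^\la_{n+1}\bigr]ds
\]
to the left-hand side of \eqref{eq:c}. Summing over $n\ge0$ gives \eqref{eq:c}.
\end{proof}

\section{Proof of Theorem~\ref{th:expl} and Proposition~\ref{prop:F}}\label{sec:proof1}

By definition, $\log Z^\la_s=\la G_s-\int_0^s(e^{\la g}-1-\la g)_r(u,X_u)\,du$. As $0\le e^x-1-x\le x^2$ for $|x|\le1$, we get
\begin{equation}\label{eq:log}
\la G_s-\la^2H\le\log Z^\la_s\le\la G_s\qquad\text{for }s\le t,\ |\la|\le2\la_0 .
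\end{equation}
We use the upper bound at $\la$ and the lower bound at $2\la$. Since $4\la_0^2\le\kappa$, this gives
\begin{equation}\label{eq:key}
Z^\la_s\le e^{\la G_s}\le\bigl(Z^{2\la}_s\,e^{\kappa H}\bigr)^{1/2}\qquad\text{for }s\le t,\ |\la|\le\la_0 .
\end{equation}
These inequalities hold path by path, so $s$ may be random.

\begin{proof}[Proof of Theorem~\ref{th:expl}]
Take $s=\tau_n$ in \eqref{eq:key}, on the event $\{\tau_n\le t\}$. By the Cauchy--Schwarz inequality, and by \eqref{eq:a} for $\la$ and $2\la$,
\[
\bbP_\nu(\tau^\la_\infty\le t)\le\bbP_\nu(\tau^\la_n\le t)\le\bbP_\nu(\tau^{2\la}_n\le t)^{1/2}\;\bbE_\nu\bigl[e^{\kappa H};\,\tau_n\le t\bigr]^{1/2}.
\]
The first factor is at most one. The second tends to zero as $n\to\infty$, because $e^{\kappa H}$ is integrable and $X$ does not explode.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Take $s=t$ and $\la=\pm\la_0$ in \eqref{eq:key}. Since $\bbE_\nu[Z^{\pm2\la_0}_t]\le1$ by \eqref{eq:b}, the Cauchy--Schwarz inequality gives
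\[
\bbE_\nu\bigl[e^{\la_0|G_t|}\bigr]\le2\,\bbE_\nu\bigl[e^{\kappa H}\bigr]^{1/2}<\infty .
\]
By \eqref{eq:log}, $(Z^\la_t-1)/\la\to G_t$ almost surely. By \eqref{eq:log} and the bound $|e^x-1|\le|x|\max\{1,e^x\}$, for $0<|\la|\le\la_0/(2q)$ we also have
\[
\Bigl|\frac{Z^\la_t-1}{\la}\Bigr|\le\bigl(|G_t|+\la_0H\bigr)\,e^{\la_0|G_t|/(2q)} .
\]
Both factors on the right belong to $L^{2q}(\bbP_\nu)$, so their product belongs to $L^q(\bbP_\nu)$, and \eqref{eq:Lq} follows by dominated convergence.

Now let $q$ be conjugate to $p$. For small $|\la|$, $F(X_{[0,t]})Z^\la_t$ is integrable by H\"older's inequality. Its mean is $\bbE_\nu[F(X^\la_{[0,t]})]$, by Theorem~\ref{th:expl} and \eqref{eq:b} applied to $F^\pm$. Thus \eqref{eq:F} follows from \eqref{eq:Lq}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof2}

Let $0<s\le t$ and let $\Phi$ be a bounded measurable function of the path on $[0,s]$. As $Q[\nu,t]$ implies $Q[\nu,s]$, we can compute $\partial_{\la=0}\bbE_\nu[\Phi(X^\la_{[0,s]})]$ from \eqref{eq:F} with either time horizon, $t$ or $s$. The two results must agree, so $\bbE_\nu[\Phi(X_{[0,s]})G_t]=\bbE_\nu[\Phi(X_{[0,s]})G_s]$. In other words,
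\[
\bbE_\nu\bigl[G_t\,\big|\,X_{[0,s]}\bigr]=G_s .
\]
If $\int_0^t|v(s,X_s)|\,ds\in L^p(\bbP_\nu)$, then $\int_0^t\bbE_\nu|v(s,X_s)G_t|\,ds<\infty$ by H\"older's inequality. By Fubini's theorem and conditioning on $X_{[0,s]}$ we obtain, with absolute convergence,
\begin{equation}\label{eq:causal}
\bbE_\nu\Bigl[G_t\int_0^tv(s,X_s)\,ds\Bigr]=\int_0^t\bbE_\nu\bigl[v(s,X_s)\,G_s\bigr]ds .
\end{equation}

\smallskip
\noindent$\bullet$ {\bf Items (1) and (2).} The first is a case of \eqref{eq:F}. The second is \eqref{eq:F} followed by \eqref{eq:causal}.

\smallskip
\noindent$\bullet$ {\bf Item (3).} Set
\[
B:=\int_0^t|\al|_r(s,X_s)\,ds,\quad I_\la:=\int_0^t(\al e^{\la g})_r(s,X_s)\,ds,\quad J:=\int_0^t(\al g)_r(s,X_s)\,ds .
\]
We have $|J|\le\|g\|_\infty B$ and, for $|\la|\le\la_0$, $|I_\la-I_0-\la J|\le\la^2\|g\|_\infty^2B$. Hence $(I_\la-I_0)/\la\to J$ and $I_\la\to I_0$ in $L^p(\bbP_\nu)$. For small $|\la|$, by \eqref{eq:c}, Theorem~\ref{th:expl} and \eqref{eq:b},
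\[
f(\la):=\bbE_\nu\Bigl[\sum_{s\in(0,t]}\al(s,X^\la_{s-},X^\la_s)\Bigr]=\bbE_\nu\bigl[I_\la Z^\la_t\bigr].
\]
Here the identities are applied to $\al^+$ and $\al^-$ separately, and each part is at most $e^{1/2}\,\bbE_\nu[BZ^\la_t]<\infty$. By \eqref{eq:Lq} with $q$ conjugate to $p$,
\[
\frac{f(\la)-f(0)}{\la}=\bbE_\nu\Bigl[\frac{I_\la-I_0}{\la}\Bigr]+\bbE_\nu\Bigl[I_\la\,\frac{Z^\la_t-1}{\la}\Bigr]\longrightarrow\bbE_\nu[J]+\bbE_\nu[I_0\,G_t].
\]
It remains to apply \eqref{eq:causal} with $v=\al_r$. (We set $\al_r:=0$ where $|\al|_r=\infty$; as $B<\infty$, this a.s.\ concerns only a null set of times.) \qed

\section{Proof of Theorem~\ref{th:stat}}\label{sec:proof3}

Let $A:=\int_0^t|g|_r(s,X_s)\,ds$ and $S:=\sum_{s\in(0,t]}|g(s,X_{s-},X_s)|$. All moments of $A$ are finite by $C[\pi,t]$. So are those of $S-A$, by Proposition~\ref{prop:F} for the perturbation $|g|$, and hence those of $S+A$.

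We claim that, if $s\le t$ and $v:\cX\to\bbR$ satisfies $\bbE_\pi[\,|v(X_s)|(S+A)]<\infty$, then
\begin{equation}\label{eq:twotime}
\bbE_\pi\bigl[v(X_s)G_s\bigr]=\int_0^s\bbE_\pi\bigl[v(X_s)\psi_u(X_u)\bigr]du=\int_0^s\bbE_\pi\bigl[v(X_u)\psi_{s-u}(X_0)\bigr]du .
\end{equation}
Write $P_uv(y):=\bbE_y[v(X_u)]$, and suppose first that $v,g\ge0$. We use in turn that $X$ starts afresh at each jump, then \eqref{eq:c} with $\la=0$ and stationarity, and then \eqref{eq:rstar} and the Markov property:
\begin{align*}
\bbE_\pi\Bigl[v(X_s)\sum_{u\in(0,s]}g(u,X_{u-},X_u)\Bigr]
&=\bbE_\pi\Bigl[\sum_{u\in(0,s]}g(u,X_{u-},X_u)\,P_{s-u}v(X_u)\Bigr]\\
&=\int_0^sdu\iint\pi(dx)\,r(x,dy)\,g(u,x,y)\,P_{s-u}v(y)\\
&=\int_0^sdu\;\bbE_\pi\Bigl[v(X_s)\int_\cX g(u,x,X_u)\,r^*(X_u,dx)\Bigr].
\end{align*}
For general $v$ and $g$, these expressions are finite when computed with $|v|$ and $|g|$, so the identity extends by bilinearity. Subtracting $\bbE_\pi[v(X_s)\int_0^sg_r(u,X_u)\,du]$ gives the first equality in \eqref{eq:twotime}. The second follows from stationarity and the substitution $u\mapsto s-u$. The computation also shows that
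\[
\int_0^s\bbE_\pi\bigl|v(X_s)\psi_u(X_u)\bigr|\,du\le\bbE_\pi\bigl[\,|v(X_s)|(S+A)\bigr].
\]

We now insert \eqref{eq:twotime} in Theorem~\ref{th:main}. In Item (1) this is allowed by H\"older's inequality. In Items (2) and (3), with $v=\al_r$ in the latter, H\"older's inequality gives $\int_0^t\bbE_\pi[\,|v(s,X_s)|(S+A)]\,ds<\infty$. Thus \eqref{eq:twotime} applies to $v(s,\cdot)$ for almost every $s$, and the double integrals converge absolutely. \qed

\section{Time-periodic case: proof of Theorem~\ref{th:oss}}\label{sec:proof4}

We treat measures as row vectors and take $|\la|\le1$. The constants in $O(\cdot)$ depend only on $r$ and $\|g\|_\infty$. Let $\cL$ be the generator matrix of $X$, let $\cL+D^\la_s$ be that of $X^\la$ at time $s$, and let $P_u:=e^{u\cL}$. The matrix $P_1$ has positive entries, so it strictly contracts, in the $\ell^1$ norm, the row vectors whose entries sum to zero. Hence there are $C,c>0$ such that
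\begin{equation}\label{eq:mix}
\|mP_u\|_1\le Ce^{-cu}\|m\|_1\qquad\text{whenever }\textstyle\sum_xm(x)=0 .
\end{equation}

Let $\pi_{\la,s}$ be the law of $X^\la_s$ under $\bbP_{\pi_\la}$, extended periodically to $s\in\bbR$. Formula \eqref{eq:c} with $\al=\mathbf 1_{\{y=z\}}-\mathbf 1_{\{x=z\}}$, $z\in\cX$, is the integral form of the forward equation $\partial_s\pi_{\la,s}=\pi_{\la,s}(\cL+D^\la_s)$. By variation of constants, for every $R>0$,
\[
\pi_{\la,s}-\pi=(\pi_{\la,s-R}-\pi)P_R+\int_0^R\pi_{\la,s-u}D^\la_{s-u}P_u\,du .
\]
The rows of $D^\la_s$ sum to zero, so by \eqref{eq:mix} we can let $R\to\infty$:
\begin{equation}\label{eq:duhamel}
\pi_{\la,s}-\pi=\int_0^\infty\pi_{\la,s-u}D^\la_{s-u}P_u\,du .
\end{equation}
Since $D^\la_s=O(\la)$, it follows that $\pi_{\la,s}=\pi+O(\la)$. Therefore
\begin{align*}
(\pi_{\la,s}D^\la_s)(x)&=\la\sum_y\bigl[\pi(y)r(y,x)g(s,y,x)-\pi(x)r(x,y)g(s,x,y)\bigr]+O(\la^2)\\
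&=\la\,\pi(x)\psi_s(x)+O(\la^2).
\end{align*}
The left-hand side and the main term both sum to zero over $x$, hence so does the error. Inserting this in \eqref{eq:duhamel} and using \eqref{eq:mix} again, we get, uniformly in $s$,
\begin{equation}\label{eq:uniform}
\pi_{\la,s}[v]=\pi[v]+\la\int_0^\infty\bbE_\pi\bigl[v(X_u)\psi_{s-u}(X_0)\bigr]du+O\bigl(\la^2\|v\|_\infty\bigr)
\end{equation}
for all $v:\cX\to\bbR$, where the integral is $O(\|v\|_\infty)$.

This proves Item (1), and Item (2) follows by integrating over $s\in[0,t]$. By \eqref{eq:c}, the expectation in Item (3) is $\int_0^t\pi_{\la,s}[(\al e^{\la g})_r(s,\cdot)]\,ds$. The function $b(s):=\max_x|\al|_r(s,x)$ is integrable on $[0,t]$, and
\[
(\al e^{\la g})_r(s,x)=\al_r(s,x)+\la(\al g)_r(s,x)+O\bigl(\la^2b(s)\bigr).
\]
Applying \eqref{eq:uniform} to this function and integrating over $s$ gives Item (3). \qed

\end{document}
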